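\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cl}{cl}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Frozen percolation in two dimensions:\\ a short proof that freezing ends in the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
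Frozen percolation, introduced by Aldous, is a growth process in which large clusters stop growing. Kiss studied the version on the triangular lattice where a cluster freezes when its $L^\infty$ diameter reaches $N$. He proved that in a box with side of order $N$ the last freezing takes place within the critical window. We give a much shorter proof of this theorem. The main difficulty is to show that a hole left by the frozen clusters is unlikely to have diameter close to $N$. We show that the heights of the top and the bottom of a hole belong to lists of bounded length, and then average over the deletion of rows of the lattice between them. The only inputs are published estimates for independent percolation.
\end{abstract}

\tableofcontents

\section{Introduction}

In a sol--gel transition, small molecules merge until some of them are so large that they drop out of the reaction. The classical description, due to Stockmayer \cite{St}, is of mean field type. Aldous \cite{Al} proposed a model with an underlying geometry: the edges of the binary tree open at independent uniform times, but a cluster freezes once it is infinite. Benjamini and Schramm observed that no such process exists on the square lattice (see \cite[Section 5.1]{Al}). This led van den Berg, de Lima and Nolin \cite{BLN} to freeze a cluster when its diameter reaches a finite threshold $N$, and to ask what happens as $N\to\infty$. Kiss \cite{Ki} answered their questions. Our purpose is to give a short proof of his main theorem.

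Let $\mathbb T$ be the triangular lattice, with vertex set $V=\mathbb Z(1,0)+\mathbb Z(1/2,\sqrt3/2)$. Distances and diameters refer to the $L^\infty$ norm $\|\cdot\|$ of $\mathbb R^2$, so neighbours are at distance at most $1$. We write
\[
B(v;r)=\{w\in V:\|w-v\|\le r\},\qquad B(r)=B(0;r),\qquad A(v;r,R)=B(v;R)\setminus B(v;r).
\]
For $S\subseteq V$, let $\partial S$ be the set of vertices outside $S$ with a neighbour in $S$, and let $\cl(S)=S\cup\partial S$.

Let $\tau=(\tau_v)_{v\in V}$ be independent labels, uniform on $[0,1]$. In the \emph{$N$-parameter frozen percolation process} all vertices are closed at time $0$. The vertex $v$ opens at time $\tau_v$, unless one of its neighbours then lies in an open cluster of diameter at least $N$, in which case $v$ stays closed forever. A cluster \emph{freezes} when its diameter becomes at least $N$. The interaction has finite range, so the process is well defined \cite{BLN}. We write $\PP$ for the joint law of the labels and the process.

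A vertex is \emph{$p$-open} if $\tau_v\le p$, and \emph{$p$-closed} otherwise. Without a prefix, the words open and closed refer to the frozen process. An \emph{arm} of the annulus $A(v;r,R)$ is a path in it from a neighbour of $B(v;r)$ to a neighbour of $V\setminus B(v;R)$. Let $\pi_4(r,R)$ be the probability that $A(0;r,R)$ has four disjoint arms which are alternately $\frac12$-open and $\frac12$-closed. The critical window is parametrised by
\begin{equation}\label{eq:window}
p_\lambda(N)=\frac12+\frac{\lambda}{N^2\pi_4(1,N)},\qquad \lambda\in\mathbb R .
\end{equation}

\begin{thm}[Theorem 1.3 of \cite{Ki}]\label{thm:main}
For all $\eps,K>0$ there are $\lambda$ and $N_0$ such that, for all $N\ge N_0$,
\[
\PP\bigl(\text{a cluster intersecting }B(KN)\text{ freezes after time }p_\lambda(N)\bigr)<\eps .
\]
\end{thm}

The boxes in \cite{Ki} are parallelograms. This affects $K$ and $\pi_4(1,N)$ only by bounded factors, so the two formulations are equivalent. Since $p_\lambda(N)\to1/2$, the theorem rules out freezing after any fixed time $t>1/2$. We also recover the following consequence, which shows in particular that the origin is unlikely ever to freeze.

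\begin{cor}[Corollary 1.7 of \cite{Ki}]\label{cor:main}
Let $C(1)$ be the open cluster of the origin at time $1$. For every $\eps>0$ there is $\eta>0$ such that $\PP\bigl(\eta N<\diam C(1)<(1-\eta)N\bigr)>1-\eps$ for all large $N$.
\end{cor}

The frame of our proof, Section \ref{sec:main}, is due to Kiss. A hole left by the frozen clusters is unlikely to have diameter close to $N$ (Proposition \ref{prop:diam}). A hole of diameter at least $(1+\theta)N$ soon produces a new frozen cluster (Proposition \ref{prop:freeze}). This can happen only a bounded number of times, because the number of frozen clusters in a box is tight. Most of \cite{Ki} is devoted to the two propositions, and it is their proofs that we replace.

For Proposition \ref{prop:freeze}, Kiss excludes bottlenecks by a six-arm estimate, and then constructs a thick path by a long geometric argument. We keep the six arms, but obtain them directly from a blocked crossing of a rectangle.

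For Proposition \ref{prop:diam}, Kiss isolates a random domain around the lowest point of the hole, shows that resampling it does not affect the dynamics outside, and studies lowest crossings in such domains. This requires new estimates for events in which only some of the arms are confined to a half-plane. We need none of these steps. Our argument rests on three observations.
\begin{enumerate}
\item The freezing times are among the labels of a tight number of vertices, which can be recognised locally.
\item Given the possible freezing times, the height of the bottom of a hole belongs to a list of bounded length, computed from the labels in a region around it. The same holds for the top.
\item Deleting rows between the bottom and the top preserves the law of the labels, and reduces the difference of the two heights by an amount of our choice. Bounded lists can account for only a few of these differences.
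\end{enumerate}
Some ingredients have precedents. An average over translations appears in \cite[Lemma 5.3]{Ki}, for lowest crossings in independent percolation. The first observation is suggested by the description of near-critical percolation through pivotal vertices, due to Garban, Pete and Schramm \cite{GPSnc}. Its proof uses a sum over scales in the manner of Kesten \cite{Ke}, and the folklore device of bounding a half-plane event by pairing it with its reflection. That proof also uses the values of the four- and six-arm exponents. For this reason we make no claim about the square lattice, to which Kiss indicates how his arguments can be adapted.

Let us mention some related results. Van den Berg and Nolin \cite{BN17} showed that Theorem \ref{thm:main} fails if the boundary vertices of frozen clusters are allowed to open later. Freezing by volume also leads to a different behaviour \cite{BKN}. A recent overview, including the mean field models, is in \cite[Section 2.1]{RSY}. We know of no proof of Theorem \ref{thm:main} other than the one in \cite{Ki}.

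The paper is organised as follows. Section \ref{sec:prelim} states what we use about independent percolation. Section \ref{sec:main} deduces the main results from the two propositions, which are proved in Sections \ref{sec:freeze} and \ref{sec:diam}. Throughout, $N$ is taken large after all other parameters have been fixed, and the constants $c,C$ do not depend on $N$.

\section{Preliminary results on near critical percolation}\label{sec:prelim}

\subsection{Duality}

If the vertices of $\mathbb T$ are split into two classes, then a topological rectangle is crossed either in one direction by a path of the first class, or in the other direction by a path of the second class. Crossings are defined through the hexagonal tiling, so their vertices are within distance $1$ of the rectangle. For the sectors of an annulus, duality reads as follows.

\begin{obs}\label{obs:dual}
Let $S\subseteq V$, and let $\alpha_1,\dots,\alpha_k\subseteq S$, $k\ge2$, be disjoint arms of an annulus $A$, in cyclic order. Suppose that cyclically consecutive arms lie in different components of $S\cap A$. Then each of the $k$ sectors between them contains an arm disjoint from $S$.
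\end{obs}

To avoid degenerate annuli, we agree that every event asking for arms in $A(v;r,R)$ holds automatically when $R<4r$.

\subsection{The critical window and arm events}

Besides the BK inequality \cite[Section 2.3]{Gr}, we use three published results. The first combines the Russo--Seymour--Welsh bounds, Kesten's scaling relation and exponential decay beyond the correlation length \cite{Ke,No}. See \cite[Sections 2.2--2.4]{BN17} for the parametrisation \eqref{eq:window}.

\begin{thm}\label{thm:window}
\emph{(i)} For every $\lambda$ there is $c>0$ such that, for $1\le r\le N$, the annulus $A(v;r,4r)$ has a $p_\lambda(N)$-open arm with probability at most $1-c$. The same holds for $p_\lambda(N)$-closed arms.

\emph{(ii)} Let $\delta,K,\eps>0$. If $\lambda$ is large enough, then with probability at least $1-\eps$ the box $B(KN)$ contains neither a $p_\lambda(N)$-closed nor a $p_{-\lambda}(N)$-open path of diameter at least $\delta N$.
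\end{thm}

For $q\le s$, let $\cA_4^{q,s}(v;r,R)$ be the event that $A(v;r,R)$ has four disjoint arms, alternately $s$-open and $q$-closed. Let $\cA_6^{q,s}(v;r,R)$ be the event that it has six disjoint arms, two $s$-open and four $q$-closed. Let $\pi_k(r,R)$ be the probability of $\cA_k^{1/2,1/2}(0;r,R)$.

\begin{thm}[\cite{SW}, \cite{No}; see {\cite[Section 2]{BN21}} for this uniform form]\label{thm:exp}
Let $k\in\{4,6\}$ and $\eta>0$. There are $c,C>0$ such that, for $1\le r\le R$,
\[
c\,(r/R)^{\frac{k^2-1}{12}+\eta}\le\pi_k(r,R)\le C\,(r/R)^{\frac{k^2-1}{12}-\eta},
\qquad \pi_k(1,r)\,\pi_k(r,R)\le C\,\pi_k(1,R).
\]
\end{thm}

\begin{thm}[Near-critical stability, {\cite[Proposition 1.3]{GPS}}; see also {\cite[Lemma 6.3]{DSV}}]\label{thm:stab}
Let $\lambda_0<\lambda$, $q=p_{\lambda_0}(N)$ and $s=p_\lambda(N)$. There is $C$ such that $\PP\bigl(\cA_k^{q,s}(v;r,R)\bigr)\le C\pi_k(r,R)$ for $k\in\{4,6\}$ and $1\le r\le R\le N$.
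\end{thm}

We have $\frac54<\frac{13}{10}$, $\frac{35}{12}>\frac{14}5$, and $s-q=(\lambda-\lambda_0)/(N^2\pi_4(1,N))$. So the last two theorems give, for $1\le r\le R\le N$,
\begin{align}
(s-q)\,\PP\bigl(\cA_4^{q,s}(v;1,r)\bigr)&\le CN^{-2}(N/r)^{13/10},\label{eq:four}\\
\PP\bigl(\cA_6^{q,s}(v;r,R)\bigr)&\le C(r/R)^{14/5}.\label{eq:six}
\end{align}
We use them only through these two inequalities.

\subsection{Counting large components}

\begin{defn}
A connected subset of $D\subseteq V$ is \emph{$a$-large in $D$} if it has diameter at least $a$ and contains a vertex $w$ with $B(w;a)\subseteq D$.
\end{defn}

\begin{obs}\label{obs:large}
Let $G$ be connected with $\diam G\ge a$, and let $w\in G$ satisfy $B(w;a+1)\subseteq D$. Then the component of $w$ in $G\cap D$ is $a$-large in $D$.
\end{obs}

Indeed, this component is either $G$ itself, or it contains a neighbour of $V\setminus D$.

\begin{lem}\label{lem:few}
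Let $\lambda_0\in\mathbb R$, $\delta\in(0,1)$ and $K,\eps>0$. There is $m$ such that the following holds with probability at least $1-\eps$. For every $D\subseteq B(KN)$, and every set $S$ containing all $p_{\lambda_0}(N)$-open vertices of $D$, at most $m$ components of $S\cap D$ are $\delta N$-large in $D$.
\end{lem}

\begin{proof}
Put $a=\delta N$, and cover $B(KN)$ by a bounded number of boxes $B(z;a/12)$. Consider a large component, with the vertex $w$ from the definition in $B(z;a/12)$. The annulus $A(z;a/12,a/3)$ lies in $D$, and the component contains one of its arms. If $k\ge2$ components give the same $z$, then by Observation \ref{obs:dual} this annulus has $k$ disjoint $p_{\lambda_0}(N)$-closed arms. By Theorem \ref{thm:window}(i) and the BK inequality, this has probability at most $(1-c)^k$. Take $k$ large and sum over $z$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

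\begin{defn}
A vertex is \emph{frozen} at time $t$ if it belongs to $\cl(F)$ for a cluster $F$ that froze at or before time $t$. Otherwise it is \emph{active}. The \emph{active clusters} are the components of the set of active vertices. The \emph{trigger} of a frozen cluster is the vertex whose opening created it.
\end{defn}

The following facts are immediate from the rules. A vertex that is open at time $t$ is $t$-open, and a vertex $v$ that is active just before time $\tau_v$ opens at that time. A frozen cluster $F$ never changes, and $\partial F$ stays closed. If $v$ is the trigger of $F$, then all components of $F\setminus\{v\}$ have diameter less than $N$, so $F\subseteq B(v;N+1)$.

Let $\cN(q,K)$ be the event that no vertex of $B(KN)$ is frozen at time $q$.

\begin{obs}\label{obs:early}
Let $K,\eps>0$. If $\lambda_0$ is negative enough and $q=p_{\lambda_0}(N)$, then $\PP(\cN(q,K))\ge1-\eps$. On $\cN(q,K)$, every vertex of $B(KN)$ that is closed at some time $t\ge q$ is $q$-closed.
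\end{obs}

The first statement follows from Theorem \ref{thm:window}(ii), because the failure of $\cN(q,K)$ gives a $q$-open path of diameter at least $N/2$ in $B((K+2)N)$. The second holds because, on $\cN(q,K)$, no $q$-open vertex of $B(KN)$ is blocked.

\begin{lem}\label{lem:tight}
For all $K,\eps>0$ there is $L$ such that, with probability at least $1-\eps$, at most $L$ frozen clusters intersect $B(KN)$ at time $1$.
\end{lem}

\begin{proof}
Let $D=B((K+1)N)$, and let $S$ be the set of vertices open at time $1$. Choose $q=p_{\lambda_0}(N)$ with $\PP(\cN(q,K+1))\ge1-\eps/2$. On this event $S$ contains the $q$-open vertices of $D$. By Observation \ref{obs:large}, each frozen cluster intersecting $B(KN)$ contains a component of $S\cap D$ that is $N/2$-large in $D$. Now apply Lemma \ref{lem:few} with error $\eps/2$.
\end{proof}

The next two propositions are proved in Sections \ref{sec:diam} and \ref{sec:freeze}, respectively.

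\begin{prop}\label{prop:diam}
For all $\lambda\in\mathbb R$ and $K,\eps>0$ there is $\theta\in(0,1/2)$ such that, with probability at least $1-\eps$, no active cluster at time $p_\lambda(N)$ intersects $B(KN)$ and has diameter in $[(1-\theta)N,(1+\theta)N]$.
\end{prop}

\begin{prop}\label{prop:freeze}
For all $\lambda\in\mathbb R$, $\theta\in(0,1/2)$ and $K,\eps>0$ there is $\lambda'>\lambda$ such that the following holds with probability at least $1-\eps$. If an active cluster at time $p_\lambda(N)$ intersects $B(KN)$ and has diameter at least $(1+\theta)N$, then a cluster intersecting $B((K+4)N)$ freezes in the time interval $(p_\lambda(N),p_{\lambda'}(N)]$.
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:tight}, choose $L$ such that, with probability at least $1-\eps/3$, at most $L$ frozen clusters intersect $B((K+4)N)$. Put $\lambda_1=0$. Given $\lambda_i$, the two propositions provide $\lambda_{i+1}>\lambda_i$ for which the following holds with probability at least $1-\eps/(3L+3)$: if an active cluster at time $p_{\lambda_i}(N)$ intersects $B(KN)$ and has diameter at least $N$, then a cluster intersecting $B((K+4)N)$ freezes in $(p_{\lambda_i}(N),p_{\lambda_{i+1}}(N)]$.

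Suppose that a cluster intersecting $B(KN)$ freezes after time $p_{\lambda_{L+1}}(N)$. At each of the times $p_{\lambda_1}(N),\dots,p_{\lambda_{L+1}}(N)$ its vertices are active, so they lie in an active cluster of diameter at least $N$. Outside an event of probability at most $\eps/3$, this produces $L+1$ distinct frozen clusters intersecting $B((K+4)N)$. Hence the theorem holds with $\lambda=\lambda_{L+1}$. \qed

\subsection{Proof of Corollary \ref{cor:main}}

By Theorem \ref{thm:main}, choose $s=p_\lambda(N)$ such that, with probability at least $1-\eps/4$, no cluster intersecting $B(2N)$ freezes after time $s$. For small $\eta$, each of the following two events also has probability at least $1-\eps/4$.
\begin{itemize}
\item No $s$-open path joins $B(2\eta N)$ to $V\setminus B(N/3)$. This follows from Theorem \ref{thm:window}(i), applied in disjoint annuli.
\item No active cluster at time $s$ contains the origin and has diameter in $[(1-\eta)N,N]$. This follows from Proposition \ref{prop:diam}.
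\end{itemize}
On these three events no frozen cluster ever intersects $B(2\eta N)$. Hence $B(\eta N)\subseteq C(1)$ and $\eta N<\diam C(1)<N$. The vertices of $\partial C(1)$ are frozen by clusters intersecting $B(2N)$, so they were already frozen at time $s$. Thus $C(1)$ is an active cluster at time $s$, and $\diam C(1)<(1-\eta)N$. \qed

\section{Proof of Proposition \ref{prop:freeze}}\label{sec:freeze}

Let $s=p_\lambda(N)$. We choose, in this order, $q=p_{\lambda_0}(N)<s$, $\delta\in(0,\theta/100)$ and $s'=p_{\lambda'}(N)>s$, so that each of the following events has probability at least $1-\eps/3$.
\begin{enumerate}
\item[(a)] $\cN(q,K+5)$ occurs.
\item[(b)] $\cA_6^{q,s}(w;2\delta N,\theta N/4)$ occurs for no $w\in B((K+4)N)$.
\item[(c)] $B((K+4)N)$ contains no $s'$-closed path of diameter at least $\delta N$.
\end{enumerate}
For (a) and (c) we use Observation \ref{obs:early} and Theorem \ref{thm:window}(ii). For (b), cover $B((K+4)N)$ by $O(\delta^{-2})$ boxes $B(z;\delta N)$. If (b) fails, then $\cA_6^{q,s}(z;3\delta N,\theta N/5)$ occurs for one of the centres. By \eqref{eq:six}, this has probability $O(\delta^{-2}(\delta/\theta)^{14/5})$, which tends to $0$ with $\delta$.

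Assume (a)--(c). Let $H$ be an active cluster at time $s$ with $\diam H\ge(1+\theta)N$, and let $v\in H\cap B(KN)$. The component of $v$ in $H\cap B(v;2N)$ also has diameter at least $(1+\theta)N$. So $H\cap B((K+2)N)$ contains a path $\gamma$ whose endpoints differ by at least $(1+\theta)N$ in one coordinate. We take this to be the vertical one; the other case is identical.

Shortening $\gamma$, we may assume that it runs from its lowest to its highest level. Let $\Sigma\subset\mathbb R^2$ be the closed horizontal strip between these levels, and view $\gamma$ also as a polygonal line in $\Sigma$. Let $Q$ be the rectangle obtained from $\Sigma\cap\{|x_1|\le(K+3)N\}$ by removing layers of thickness $\theta N/3$ at the top and at the bottom.

\begin{claim}\label{cl:cross}
$Q$ is crossed vertically by a path whose vertices are $s'$-open and active at time $s$.
\end{claim}

\begin{proof}
Otherwise $Q$ has a horizontal crossing each of whose vertices is $s'$-closed or frozen at time $s$. List its frozen vertices in order. By (c), consecutive ones are within distance $\delta N+2$ of each other, and the first and the last are within this distance of the left and the right side of $Q$. So the first and the last lie in different components of $\Sigma\setminus\gamma$. None of them is on $\gamma$. Hence two consecutive ones, $w$ and $w'$, lie in different components of $\Sigma\setminus\gamma$.

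Let $A=A(w;2\delta N,\theta N/4)$, and note that $B(w;\theta N/4)\subset\Sigma$. Each of $w,w'$ lies in or next to a frozen cluster, which has diameter at least $N$ and avoids $\gamma$. Follow these clusters from $w$ and $w'$ until they first leave $B(w;\theta N/4)$. This gives two $s$-open arms $\alpha,\alpha'$ of $A$, in different components of $\Sigma\setminus\gamma$, and therefore in different components of $A\setminus\gamma$.

We apply Observation \ref{obs:dual} twice. With $S=V\setminus\gamma$, it shows that each of the two sectors between $\alpha$ and $\alpha'$ contains an arm made of vertices of $\gamma$. We now have four arms, which alternate between frozen clusters and $\gamma$. Next let $S$ be the complement of the union of the sets $\partial F$, over all clusters $F$ frozen at time $s$. The four arms lie in $S$, and every frozen cluster is a component of $S$. So the four sectors between them contain four arms outside $S$. These arms are closed at time $s$, hence $q$-closed by (a). Together with $\alpha$ and $\alpha'$, they contradict (b).
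\end{proof}

The crossing in Claim \ref{cl:cross} has diameter at least $(1+\theta/3)N-2\ge N$. If all its vertices are open at time $s'$, then they lie in a cluster that froze in $(s,s']$. If one of them is not, then it was blocked by an adjacent cluster that froze in $(s,s']$. In both cases this cluster intersects $B((K+4)N)$. \qed

\section{Proof of Proposition \ref{prop:diam}}\label{sec:diam}

Fix $\lambda,K,\eps$ and let $s=p_\lambda(N)$. Using Lemma \ref{lem:tight}, Observation \ref{obs:early} and Lemma \ref{lem:few}, we choose in turn $L$, $q=p_{\lambda_0}(N)<s$ and $m$ so that, with
\[
a=\frac{N}{100(L+1)},
\]
the intersection $E$ of the following three events has probability at least $1-\eps/2$.
\begin{enumerate}
\item[(E1)] At most $L$ frozen clusters intersect $B((K+4)N)$.
\item[(E2)] $\cN(q,K+7)$ occurs.
\item[(E3)] For every $D\subseteq B((K+3)N)$, and every $S$ containing the $q$-open vertices of $D$, at most $m$ components of $S\cap D$ are $a$-large in $D$.
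\end{enumerate}
On $E$, let $F_1,\dots,F_k$, $k\le L$, be the clusters that intersect $B((K+4)N)$ and are frozen at time $s$, in the order in which they froze. Let $v_1,\dots,v_k\in B((K+6)N)$ be their triggers, and let $t_j=\tau_{v_j}$. By (E2), $q<t_1<\dots<t_k\le s$.

\subsection{The possible freezing times}

Let $n$ be one of the four vectors $\pm(1,0),\pm(0,1)$. Let $\cH(v;r,n)$ be the event that $A(v;5r,a)$ has three disjoint arms, one $s$-open and two $q$-closed, all contained in the half-plane $\{w:\langle w-v,n\rangle\le3r\}$.

\begin{defn}
A vertex $v$ is \emph{sensitive} if $q<\tau_v\le s$ and $\cA_4^{q,s}(v;1,r)\cap\cH(v;r,n)$ occurs for some $n$ and some $r\in\{1,2,4,\dots\}$ with $r\le a$. We put
\[
T(\tau)=\{\tau_v: v\in B((K+7)N)\text{ is sensitive}\}.
\]
\end{defn}

Sensitivity of $v$ depends only on the labels in $B(v;a)$, and its definition commutes with lattice translations.

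\begin{lem}\label{lem:trigger}
On $E$, the triggers $v_1,\dots,v_k$ are sensitive.
\end{lem}

\begin{proof}
Write $F=F_j$ and $v=v_j$, and consider the process at time $\tau_v$. In $B(v;a)$, open vertices are $s$-open, and by (E2) closed vertices are $q$-closed. Choose $x,y\in F$ and $n$ with $\langle y-x,n\rangle=\diam F\ge N$. Exchanging $x,y$ and reversing $n$ if necessary, assume that $\rho:=\|y-v\|\le\|x-v\|$. Let $r\in\{1,2,4,\dots\}$ be maximal subject to $r\le a$ and $r<\rho$; if $\rho\le1$, let $r=1$.

To check $\cA_4^{q,s}(v;1,r)$ we may assume $r\ge4$. Then $x$ and $y$ lie outside $B(v;r)$. They belong to different components of $F\setminus\{v\}$, since these components have diameter less than $N$. Each of the two components contains a neighbour of $v$, and hence an arm of $A(v;1,r)$. No open path in the annulus joins these two arms, so Observation \ref{obs:dual} gives two closed arms separating them.

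To check $\cH(v;r,n)$ we may assume $a\ge20r$. Then $\rho\le2r$ by the choice of $r$. As $y$ maximises $\langle\cdot,n\rangle$ on $F$, the set $\cl(F)$ lies in the half-plane $\{\langle w-v,n\rangle\le3r\}$. The annulus $A(v;5r,a)$ has an arm in $F$, and also an arm outside this half-plane. Observation \ref{obs:dual} with $S=V\setminus\partial F$ gives two disjoint arms in $\partial F$. They are closed and lie in the half-plane.
\end{proof}

\begin{lem}\label{lem:count}
The expectation of $|T(\tau)|$ is bounded uniformly in $N$.
\end{lem}

\begin{proof}
We first show that, for $1\le r\le a$,
\begin{equation}\label{eq:half}
\PP(\cH(v;r,n))\le C(r/a)^{7/5}.
\end{equation}
We may assume $a\ge80r$. Since $(1,0)$ and $(0,\sqrt3)$ belong to $V$, there is a vertex $z=v+bn$ with $3r<b\le5r$. The reflection $w\mapsto2z-w$ is a symmetry of $\mathbb T$, and it maps the half-plane in the definition of $\cH(v;r,n)$ to a disjoint half-plane. So this event and its reflected copy are independent and equally likely. Together they imply $\cA_6^{q,s}(z;10r,a/2)$. Thus \eqref{eq:six} gives $\PP(\cH(v;r,n))^2\le C(r/a)^{14/5}$, which is \eqref{eq:half}.

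The events $\{q<\tau_v\le s\}$, $\cA_4^{q,s}(v;1,r)$ and $\cH(v;r,n)$ depend on disjoint sets of labels. Summing over $r\in\{1,2,4,\dots\}$ with $r\le a$, and using \eqref{eq:four}, \eqref{eq:half} and $\frac75>\frac{13}{10}$, we get
\[
\PP(v\text{ is sensitive})\le CN^{-2}\sum_r(N/r)^{13/10}(r/a)^{7/5}\le C'N^{-2}(N/a)^{13/10}.
\]
The ratio $N/a$ is constant, and $B((K+7)N)$ has $O(N^2)$ vertices.
\end{proof}

\subsection{The possible heights of an active cluster}

Let $h$ be one of the two coordinate functions of $\mathbb R^2$; we call it the \emph{height}. Given finite sets $D\subset V$ and $T\subset[0,1]$, we try to reconstruct the active vertices from the labels in $D$ alone. At each step we guess the next freezing time, and which large components belong to the cluster that freezes. Small pieces of that cluster near the boundary may be missed, so we then discard a boundary layer.

\begin{defn}\label{def:list}
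For $0\le i\le L$ let $D_i=\{w\in V:B(w;2ia)\subseteq D\}$. For $U\subseteq D_i$, let $\cL_i(U)$ be the family of components of $U$ that are $a$-large in $D_i$, provided there are at most $m$ of them. Otherwise let $\cL_i(U)$ be empty.

Put $\cU_0=\{D\}$. For $i<L$, let $\cU_{i+1}$ consist of all sets
\[
(U\cap D_{i+1})\setminus\cl(G),
\]
where $U\in\cU_i$, and $G$ is either empty or a union of members of $\cL_i(\{w\in U:\tau_w\le t\})$ for some $t\in T$.

Finally, let $X(\tau,D,T)$ be the set of minimal and maximal heights of the members of $\cL_L(U)$, over all $U\in\cU_L$.
\end{defn}

The list $X(\tau,D,T)$ depends on $\tau$ only through the labels in $D$. Translating both $D$ and the labels by $z\in V$ adds $h(z)$ to its elements. Each step multiplies the number of sets by at most $1+2^m|T|$, so for all labels
\begin{equation}\label{eq:size}
|X(\tau,D,T)|\le2m\,(1+2^m|T|)^L .
\end{equation}

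\begin{lem}\label{lem:list}
Assume $E$. Let $D\subseteq B((K+3)N)$ and $T\supseteq\{t_1,\dots,t_k\}$. Let $H$ be an active cluster at time $s$ with $\diam H\ge a$, and let $x$ be a vertex of minimal or maximal height in $H$. If $B(x;N/50)\subseteq D$, then $h(x)\in X(\tau,D,T)$.
\end{lem}

\begin{proof}
Put $F_i=\emptyset$ for $k<i\le L$, and let $U_i=D_i\setminus\cl(F_1\cup\dots\cup F_i)$. We show by induction that $U_i\in\cU_i$. This holds for $i=0$, and for $i\ge k$ the induction step holds with $G=\emptyset$.

Let $i<k$. Then $U_i$ is the set of vertices of $D_i$ that are active just before time $t_{i+1}$. Let $S$ be the set of vertices open at time $t_{i+1}$. We have
\[
W:=\{w\in U_i:\tau_w\le t_{i+1}\}=(S\cap D_i)\setminus(F_1\cup\dots\cup F_i).
\]
The sets $F_1,\dots,F_{i+1}$ are components of $S$. So every component of $W$ is a component of $S\cap D_i$, and $F_{i+1}\cap D_i$ is a union of components of $W$. By (E2) and (E3), at most $m$ components of $W$ are $a$-large in $D_i$.

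Let $G$ be the union of the components of $F_{i+1}\cap D_i$ that intersect $\cl(D_{i+1})$. Every $w\in\cl(D_{i+1})$ satisfies $B(w;a+1)\subseteq D_i$. By Observation \ref{obs:large}, these components therefore belong to $\cL_i(W)$. Moreover, $\cl(G)$ and $\cl(F_{i+1})$ agree on $D_{i+1}$. Hence $U_{i+1}=(U_i\cap D_{i+1})\setminus\cl(G)\in\cU_{i+1}$, which completes the induction.

The set $U_L$ consists of the vertices of $D_L$ that are active at time $s$. Let now $S$ be the union of all vertices active at time $s$ and all clusters frozen at time $s$. The vertices outside $S$ are closed at time $s$, and the components of $U_L$ are components of $S\cap D_L$. By (E2) and (E3) again, at most $m$ of them are $a$-large in $D_L$. Since $(2L+2)a=N/50$, we have $B(x;2a)\subseteq D_L$. By Observation \ref{obs:large}, the component of $x$ in $H\cap D_L$ belongs to $\cL_L(U_L)$. Its minimal or maximal height is $h(x)$.
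\end{proof}

\subsection{The diameter of the active clusters}

Let $\theta\in(0,1/2)$ and $I=[(1-\theta)N,(1+\theta)N]$. We fix $\theta$ in Step 3.

\medskip
\noindent\textbf{Step 1.} \emph{We choose a line that cuts the active cluster and avoids the triggers.}

For a coordinate function $h$ and a level $\ell\in10a\mathbb Z$ with $|\ell|\le(K+2)N$, let $E_{h,\ell}$ be the event that
\begin{itemize}
\item $E$ occurs and $|h(v_j)-\ell|>3a$ for $j=1,\dots,k$, and
\item some active cluster $H$ at time $s$ intersects $B(KN)$ and contains vertices $x,y$ with
\[
h(y)-h(x)=\diam H\in I,\qquad h(x)+N/5\le\ell\le h(y)-N/5 .
\]
\end{itemize}
The number $J$ of pairs $(h,\ell)$ does not depend on $N$ or $\theta$.

Suppose that $E$ occurs, and that an active cluster at time $s$ intersects $B(KN)$ and has diameter in $I$. Choose $h,x,y$ realising the diameter. The interval $[h(x)+N/5,\,h(y)-N/5]$ has length at least $N/10=10a(L+1)$, so it contains at least $L+1$ multiples of $10a$. Each trigger is within $3a$ of at most one of these levels. Hence one of the events $E_{h,\ell}$ occurs, and it suffices to show that each of them has probability at most $\eps/(2J)$.

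\medskip
\noindent\textbf{Step 2.} \emph{We delete rows of the lattice above the line.}

Fix $h$ and $\ell$. Let $e=(1,0)$ if $h$ is the first coordinate, and $e=(0,\sqrt3)$ if it is the second. For an integer $u$ with $0\le u\le a/2$, we have $0\le uh(e)\le a$. Define new labels by
\[
\tau^u_w=\begin{cases}\tau_w&\text{if }h(w)\le\ell,\\ \tau_{w+ue}&\text{if }h(w)>\ell.\end{cases}
\]
No label is used twice, so $\tau^u$ has the same law as $\tau$. Split $B((K+2)N)$ into the part $D^-$ where $h\le\ell$ and the part $D^+$ where $h>\ell$, and put
\[
\Delta(\tau)=\bigl\{\xi^+-\xi^-:\ \xi^+\in X(\tau,D^+,T(\tau)),\ \xi^-\in X(\tau,D^-,T(\tau))\bigr\}.
\]
This is an explicit function of the labels. We never run the frozen process with the labels $\tau^u$.

\begin{claim}\label{cl:shift}
On $E_{h,\ell}$, the set $\Delta(\tau^u)$ intersects $I-uh(e)$ for every $u$ as above.
\end{claim}

\begin{proof}
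Each trigger $v_j$ is sensitive for $\tau$, by Lemma \ref{lem:trigger}. If $h(v_j)<\ell-3a$, then $\tau^u=\tau$ on $B(v_j;a)$. If $h(v_j)>\ell+3a$, then the labels $\tau^u$ on $B(v_j-ue;a)$ are a translate of the labels $\tau$ on $B(v_j;a)$. In both cases some vertex of $B((K+7)N)$ is sensitive for $\tau^u$ and carries the label $t_j$. Thus $T:=T(\tau^u)$ contains $t_1,\dots,t_k$.

The vertices $x$ and $y$ have minimal and maximal height in $H$, and $H\subseteq B((K+3/2)N)$. Both are at distance at least $N/5$ from the level $\ell$, and $a\le N/100$. So $B(x;N/50)\subseteq D^-$ and $B(y;N/50)\subseteq D^++ue$. We apply Lemma \ref{lem:list} to the original process in these two regions, and obtain
\begin{align*}
h(x)&\in X(\tau,D^-,T)=X(\tau^u,D^-,T),\\
h(y)&\in X(\tau,D^++ue,T)=X(\tau^u,D^+,T)+uh(e).
\end{align*}
Therefore $\diam H-uh(e)\in\Delta(\tau^u)$.
\end{proof}

\noindent\textbf{Step 3.} \emph{We average over the number of deleted rows.}

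By Lemma \ref{lem:count}, there is $M$, independent of $N$ and $\theta$, such that $\PP(|T(\tau)|>M)\le\eps/(4J)$. When $|T(\tau)|\le M$, the bound \eqref{eq:size} gives $|\Delta(\tau)|\le M':=4m^2(1+2^mM)^{2L}$. Since $\tau^u$ and $\tau$ have the same law, Claim \ref{cl:shift} yields, for every $u$,
\[
\PP(E_{h,\ell})\le\frac{\eps}{4J}+\PP\bigl(|\Delta(\tau)|\le M'\text{ and }\Delta(\tau)\cap(I-uh(e))\ne\emptyset\bigr).
\]
There are at least $a/2$ values of $u$, and a given real number lies in $I-uh(e)$ for at most $2\theta N+1$ of them. Averaging over $u$, we get
\[
\PP(E_{h,\ell})\le\frac{\eps}{4J}+\frac{M'(2\theta N+1)}{a/2}=\frac{\eps}{4J}+200(L+1)M'\Bigl(2\theta+\frac1N\Bigr).
\]
For small $\theta$ and large $N$ this is at most $\eps/(2J)$. By Step 1 and $\PP(E)\ge1-\eps/2$, Proposition \ref{prop:diam} follows. \qed

\end{document}
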